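# A one-triangle proof of Meyer's complementarity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyer proved that a homological ideal with enough projectives, compatible with countable direct sums, yields a complementary pair of subcategories. We give a short proof under exactly his hypotheses. The cellular approximation of an object is the fibre of one explicit map $f-p$. Its two required properties follow from the identities $F(f-p)=-F(p)$ and $(f-p)u=fu(1-t)$.

## 1. The theorem

Let $\mathcal T$ be a triangulated category with countable direct sums. A *localising* subcategory is a strictly full triangulated subcategory closed under countable direct sums. The *fibre* of a map $g\colon D\to E$ is the first term of an exact triangle $\operatorname{fib}g\to D\to E\to(\operatorname{fib}g)[1]$.

We use the definitions of [Me, MN]. A *homological ideal* is a class of maps
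$$\mathcal I=\{g: F(g)=0\},$$
where $F$ is a homological functor from $\mathcal T$ to an abelian category with a translation automorphism. The functor $F$ is required to be *stable*, that is, to commute with translation.

- An object $N$ is *contractible* if $\mathrm{id}_N\in\mathcal I$, or equivalently $F(N)=0$. These objects form the subcategory $\mathcal N$.
- An object $P$ is *projective* if $\mathcal T(P,g)=0$ for all $g\in\mathcal I$. These objects form the class $\mathcal P$. The smallest localising subcategory containing $\mathcal P$ is written $\langle\mathcal P\rangle$.
- $\mathcal I$ has *enough projectives* if every object $A$ lies in an exact triangle $P\to A\to A'\to P[1]$ with $P\in\mathcal P$ and with $A\to A'$ in $\mathcal I$.
- $\mathcal I$ is *compatible with countable direct sums* if every countable direct sum of maps in $\mathcal I$ lies in $\mathcal I$.

**Theorem** (Meyer [Me, Theorem 3.21]). *Let $\mathcal I$ be a homological ideal that has enough projectives and is compatible with countable direct sums. Then $(\langle\mathcal P\rangle,\mathcal N)$ is a complementary pair of thick localising subcategories. That is:*

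1. *$\mathcal T(L,N)=0$ for all $L\in\langle\mathcal P\rangle$ and $N\in\mathcal N$.*
2. *Every object $A$ lies in an exact triangle $L\to A\to N\to L[1]$ with $L\in\langle\mathcal P\rangle$ and $N\in\mathcal N$.*

This is the main theorem of [Me], where it is used to construct Baum–Connes assembly maps for groups and quantum groups.

## 2. Earlier proofs and what is new

Beligiannis [Be] had obtained the result under a compactness hypothesis. The arguments I know for the general case all form a homotopy colimit and then compare it with $A$. The comparison takes work because cones are not functorial. In particular, one cannot simply take the homotopy colimit of a sequence of exact triangles (see [Mo, §1]). There are three routes.

**(a) The phantom tower.** Meyer's first proof forms the homotopy colimit $N$ of a tower $A\to A_1\to A_2\to\cdots$ of maps in $\mathcal I$. It presents $A$ as the homotopy colimit of a constant tower. It then applies the $3\times3$ lemma [BBD, Proposition 1.1.11] to produce a map $A\to N$ whose fibre it can control.

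**(b) The cellular tower.** Meyer's second proof [Me, Proposition 3.25] builds a further tower $(C_n)$ of extensions of projectives, with compatible maps to $A$. It chooses a map $\operatorname{hocolim}C_n\to A$ and proves by a diagram chase that
$$0\to F(\textstyle\bigoplus C_n)\to F(\bigoplus C_n)\to F(A)\to0$$
is exact. This is also the pattern of Krause's proof of Brown representability [Kr] and of Modoi's treatment of the case $\mathcal N=0$ [Mo]. Both work with coherent functors.

**(c) The Verdier quotient.** In (a), one can replace the $3\times3$ lemma by the construction of $\mathcal T/\langle\mathcal P\rangle$ and the theorem that the quotient functor preserves direct sums [BN, Ne].

**What is new** is a proof with no such comparison step. We write down the object $L$ and the map $L\to A$ directly. The proof needs no homotopy colimit, second tower, $3\times3$ lemma, diagram chase, functor category or quotient category. It never completes a square to a morphism of triangles.

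Besides long exact sequences, it uses two basic facts, on which (a) and (c) already rely.

- **(O)** For composable maps $g$ and $h$ there is an exact triangle $\operatorname{fib}g\to\operatorname{fib}hg\to\operatorname{fib}h\to(\operatorname{fib}g)[1]$. This is part of the octahedral axiom. We need none of that axiom's commutativity statements.
- **(S)** A countable direct sum of exact triangles is exact [Ne, Proposition 1.2.1, dualised].

Two ingredients are taken from [Ch, Me]: the phantom tower, and the observation that $F$ kills the direct sum of its maps. The invertibility of $1-t$ below is the geometric series familiar from the Eilenberg swindle. To my knowledge, the use of the map $f-p$ and of identity $(\ast)$ to prove the theorem is new.

## 3. The proof

Let $W$ be the class of maps whose fibre lies in $\langle\mathcal P\rangle$. It contains the isomorphisms. By (S), it is closed under countable direct sums. By (O), if two of $g$, $h$, $hg$ lie in $W$, so does the third.

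**Construction.** Fix an object $A=A_0$. Since there are enough projectives, we can choose maps
$$A_0\xrightarrow{f_0}A_1\xrightarrow{f_1}A_2\to\cdots$$
in $\mathcal I$ with projective fibres. Put
$$Y=\bigoplus_{n\ge1}A_n,\qquad X=\bigoplus_{n\ge0}A_n=A\oplus Y .$$
Let $q\colon X\to A$ and $p\colon X\to Y$ be the projections, and let $f=\bigoplus_{n\ge0}f_n\colon X\to Y$. Each $f_n$ lies in both $\mathcal I$ and $W$, hence so does $f$. Choose an exact triangle
$$L\xrightarrow{\;k\;}X\xrightarrow{\;f-p\;}Y\longrightarrow L[1].$$
We claim that the exact triangle on $qk\colon L\to A$ satisfies (2).

**Step 1: the cone of $qk$ lies in $\mathcal N$.** Since $F(f)=0$, we have $F(f-p)=-F(p)$. This map and its translates are split epimorphisms. The long exact sequence therefore identifies $F(L)$, via $F(k)$, with the kernel of
$$F(p)\colon F(A)\oplus F(Y)\to F(Y).$$
So $F(qk)$ is an isomorphism. By stability, $F$ also inverts the translates of $qk$, so it kills the cone of $qk$.

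**Step 2: $L$ lies in $\langle\mathcal P\rangle$.** Let $B=\bigoplus_{n\ge0}A$, with inclusions $e_n\colon A\to B$. Put $u_0=\mathrm{id}_A$ and $u_n=f_{n-1}\cdots f_0\colon A\to A_n$. These maps lie in $W$, hence so does
$$u=\bigoplus_{n\ge0}u_n\colon B\to X.$$

Let $t\colon B\to B$ be the backward shift, defined by $te_0=0$ and $te_n=e_{n-1}$ for $n\ge1$. Then $1-t$ is invertible. Its inverse is the map whose $n$th component is $e_0+\dots+e_n$.

We have $pu=fut$. Indeed, both sides vanish on the $0$th summand of $B$, and for $n\geq 1$ both restrict to $A\xrightarrow{u_n}A_n\subseteq Y$ on the $n$th summand. Thus
$$(f-p)\,u=f\,u\,(1-t).\tag{$\ast$}$$
The maps $f$, $u$ and $1-t$ lie in $W$. By two-out-of-three, so does $f-p$. This says that $L\in\langle\mathcal P\rangle$, and (2) is proved.

**The formal assertions.** The subcategory $\mathcal N$ is thick because $F$ is stable and homological. It is closed under countable sums because $\mathrm{id}_{\bigoplus N_i}=\bigoplus\mathrm{id}_{N_i}$. Its left orthogonal
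$${}^\perp\mathcal N=\{D:\mathcal T(D,N)=0\text{ for all }N\in\mathcal N\}$$
is thick and localising. It contains $\mathcal P$, since $\mathrm{id}_N\in\mathcal I$ for $N\in\mathcal N$. So it contains $\langle\mathcal P\rangle$, which proves (1).

Conversely, let $A\in{}^\perp\mathcal N$. The object $N$ in (2) then lies in both ${}^\perp\mathcal N$ and $\mathcal N$, so $N=0$ and $A\cong L$. Hence $\langle\mathcal P\rangle={}^\perp\mathcal N$, which is thick. $\blacksquare$

**Why the comparison step disappears.** The usual telescope map is $1-(\text{forward shift})\colon X\to X$. For a constant tower it is only a split monomorphism, with cone $A$. One must therefore construct and control a map between two cones.

Our map $f-p$ is, up to sign, the telescope map with the summand $A_0$ removed from its target. For a constant tower it becomes $1-(\text{backward shift})$, which is invertible. So two-out-of-three suffices, and the map to $A$ comes from a projection.

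**Example.** Let $\mathcal T=D(\mathbb Z)$ and $F=H_*(-\otimes^{\mathbf L}\mathbb Z/\ell)$ for a prime $\ell$. For $A=\mathbb Z$, we may take every $f_n$ to be $\ell\colon\mathbb Z\to\mathbb Z$. On basis vectors, $f-p$ sends $x_0\mapsto\ell x_1$ and $x_n\mapsto\ell x_{n+1}-x_n$ for $n\geq1$. This is the standard free resolution of the Prüfer group. Hence $L=(\mathbb Z/\ell^\infty)[-1]$, the local cohomology of $\mathbb Z$ at $\ell$.

## 4. Two by-products

Nothing in this section is needed for the Theorem. We keep the notation of §3.

### The structure of objects of $\langle\mathcal P\rangle$

Let $\mathcal P_0$ consist of the zero objects. Let $\mathcal P_{n+1}$ consist of the objects $D$ that lie in an exact triangle $D'\to D\to P\to D'[1]$ with $D'\in\mathcal P_n$ and $P\in\mathcal P$.

In [Me, Theorem 3.27] the following is obtained by identifying $A$ with the homotopy colimit of its cellular tower. That identification is a separate statement, which we neither need nor reprove.

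**Corollary.** *Every $A\in\langle\mathcal P\rangle$ lies in an exact triangle $C\to C\to A\to C[1]$, where $C=\bigoplus_{n\ge0}C_n$ and $C_n\in\mathcal P_n$.*

*Proof.* Put $C_n=\operatorname{fib}u_n$. By (O) and induction, $C_n\in\mathcal P_n$. By (S), $\operatorname{fib}u\cong C$. By $(\ast)$, (S) and $C_0=0$,
$$\operatorname{fib}\big((f-p)u\big)\cong\operatorname{fib}(fu)\cong\bigoplus_{n\ge0}C_{n+1}\cong C.$$
So (O), applied to $u$ and $f-p$, gives an exact triangle $C\to C\to L\to C[1]$. Finally, $L\cong A$ by the end of the proof in §3. $\blacksquare$

### A one-sided version

The same map works for classes closed under translation in only one direction. This version uses neither (O) nor (S).

For a class $\mathcal Q$ of objects, put
$$\mathcal Q^\perp=\{R:\mathcal T(Q,R)=0\text{ for all }Q\in\mathcal Q\}.$$
Call a map $g$ a *ghost* if $\mathcal T(Q,g)=0$ for all $Q\in\mathcal Q$.

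**Proposition.** *Suppose that $\mathcal Q[-1]\subseteq\mathcal Q$, that countable sums of ghosts are ghosts, and that every object is the source of a ghost with fibre in $\mathcal Q$. Then every $A$ lies in an exact triangle $L\to A\to N\to L[1]$ with $L\in{}^\perp(\mathcal Q^\perp)$ and $N\in\mathcal Q^\perp$.*

*Proof.* Carry out the construction of §3 using ghosts $f_n$ with fibres in $\mathcal Q$. Put $d=f-p$, and let $N$ be the cone of $qk$.

Let $Q\in\mathcal Q$. Since $\mathcal T(Q,d)=-\mathcal T(Q,p)$, the image of $\mathcal T(Q,k)$ is the summand $\mathcal T(Q,A)$. The same holds for $Q[-1]$. Moreover, $\mathcal T(Q[-1],k)$ is injective because $\mathcal T(Q,d)$ is surjective. Thus $\mathcal T(Q,qk)$ is surjective and $\mathcal T(Q[-1],qk)$ is injective. Hence $\mathcal T(Q,N)=0$.

Now let $R\in\mathcal Q^\perp$. Since $\operatorname{fib}f_n\in\mathcal Q$, the map $\mathcal T(f_n,R)$ is surjective and $\mathcal T(f_n,R[1])$ is injective. Precomposition with $d$ is given by
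$$(y_n)_{n\ge1}\longmapsto(y_{n+1}f_n-y_n)_{n\ge0},\qquad y_0:=0.$$
Solving for $y_1,y_2,\dots$ in turn shows that $\mathcal T(d,R)$ is surjective and $\mathcal T(d,R[1])$ is injective. The long exact sequence gives $\mathcal T(L,R)=0$. $\blacksquare$

Suppose that $\mathcal T$ has all direct sums. Let $\mathcal S$ be a *perfect* set of objects, meaning that its ghosts are closed under direct sums. Let $\mathcal Q$ consist of all direct sums of objects $S[i]$ with $S\in\mathcal S$ and $i<0$.

The first two hypotheses of the Proposition are then immediate. For the third, complete the sum of all maps $S[i]\to A$ to an exact triangle. This recovers the decompositions in Bondarko's theorem that perfect sets generate weight structures [Bo, Theorem 0.1], which is proved there with homotopy colimits.
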